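# Nonlocal Conductivities in Vortex States of Superconducting Films beyond Harmonic Hydrodynamics

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The nonlocal response of a pinning-free film in a perpendicular field is studied using the time-dependent Ginzburg-Landau equation (TDGL) with thermal noise. An arbitrary finite number of Landau levels is kept, the nonlinearity is treated exactly, and nothing is assumed about the order of the vortices. Harmonic hydrodynamics predicts a longitudinal conductivity diverging as $q^{-2}$ in the vortex lattice and in the hexatic phase. We prove that this divergence is absent at every nonzero temperature. With the normal current included self-consistently, the dc longitudinal resistivity lies between two positive constants independent of the wavevector and of the sample size. The superconducting Kubo conductivity at a prescribed potential grows at most as $\ln^{7/2}(1/q)$. The constants are at most exponential in the inverse temperature. The proof moves a vacancy-interstitial pair through the exact Gibbs ensemble.

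KEYWORDS: type II superconductor, vortex states, nonlocal conductivity, thermal fluctuations, point defects

## §1. Introduction

The response of a vortex state to a nonuniform current measures its resistance to shear. Marchetti and Nelson$^{1)}$ and Huse and Majumdar$^{2)}$ described this response in the liquid by a viscosity. For the unpinned lattice, Mou et al.$^{3)}$ and Ikeda$^{4)}$ found from TDGL that a current with a wavevector ${\bf q}\ne0$ perpendicular to the field only strains the lattice. The conductivity along ${\bf q}$ is then

$$\sigma^L(q)\simeq 2\gamma\,\overline{|\psi|^2}/q^2 \tag{1}$$

in the units of §2, just as in the Meissner state. Ikeda extended eq. (1) to the two-dimensional hexatic phase, connected it to the liquid through a Maxwell viscosity, and proposed the resulting response as a test for these phases. Equation (1) has also been seen at low temperature in a simulation on a grid.$^{5)}$

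There are two reasons to doubt that eq. (1) is the true long-wavelength behavior of a film. Firstly, it is a harmonic result, in which temperature plays no part. Secondly, vacancies and interstitials have finite energy in two dimensions$^{6)}$ and can carry flux through a lattice at rest. Mou et al. already expected such defects to leave a nonzero resistivity at small $q$. To our knowledge this has never been derived from TDGL. The available treatments are harmonic,$^{3,4)}$ phenomenological,$^{1,2,6)}$ or numerical,$^{5)}$ or they expand about the normal state.$^{3,7,8)}$

In the present paper we settle this question for the fully nonlinear equation. We prove

$$\frac{e^{-C\Lambda}}{\tilde\gamma+\sigma_N}\le\rho^L(q)\le\frac1{\sigma_N}, \tag{2}$$

$$|\sigma^L(q,\omega)|\le\tilde\gamma\,e^{C\Lambda}\ln^{7/2}(2+1/q). \tag{3}$$

Here $\rho^L$ is the total dc resistivity, $\sigma_N$ is the normal conductivity, and $\sigma^L$ is the superconducting Kubo conductivity considered in ref. 4. The relaxation constant $\tilde\gamma$ and the number $\Lambda$, which grows as $1/T$ on cooling, are defined in §2. The constant $C$ depends only on the number of Landau levels kept. Both bounds hold at all fields and all $T>0$, uniformly in the sample size.

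The proof uses two established ideas. One is to bound a transport coefficient by a stationary trial flow in configuration space.$^{9)}$ The other is to compare deformed Gibbs measures through second differences of the energy, as in proofs of the Mermin-Wagner theorem.$^{10)}$ What is new is a trial flow that transports vortices, together with estimates on it that hold without knowledge of the phase.

## §2. TDGL with Thermal Noise

We measure lengths in units of $r_B=\sqrt{\phi_0/2\pi B}$ and energies in units of $k_BT$. The pair charge and $\hbar$ are set to one, and fluctuations of the magnetic field are neglected. The film is a torus of area $\mathcal A$ and shortest period $L\ge1$, containing an integer number of flux quanta. Distances are taken on the torus. We consider allowed wavevectors with $qL\ge3$, which includes every nonzero one for a square or hexagonal torus.

Let $P$ project onto the lowest $M$ Landau levels of $\Pi^2=(-i\partial-{\bf A})^2$, and let $\psi=P\psi$. After rescaling $\psi$, the free energy is

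$$F(\psi)=(\psi,K\psi)+\frac12\int_{\bf r}|\psi|^4,\qquad K=P(a_0+a_1\Pi^2)P, \tag{4}$$

where $a_0$ may have either sign. We put $\Lambda=1+\|K\|^2$. At fixed Ginzburg-Landau coefficients, $\|K\|^2\propto1/T$. Brackets denote the average with weight $e^{-F}$, and $C$ denotes constants depending only on $M$. The dynamics is

$$(\gamma+i\gamma')(\partial_t\psi+iP\Phi\psi)=-P\frac{\delta F}{\delta\psi^*}+\xi, \tag{5}$$

where $\gamma>0$, $\Phi$ is the scalar potential, and the noise $\xi$ has correlation $2\gamma P({\bf r},{\bf r}')\delta(t-t')$. We write $\tilde\gamma=(\gamma^2+\gamma'^2)/\gamma$.

For a function $f(\psi)$, let $Df[\delta\psi]$ be its directional derivative and $\nabla f$ its gradient in the norm $\|\delta\psi\|^2=\int|\delta\psi|^2$. Expand $\Phi=\sum_kV_k\Phi_k$ in real orthonormal Fourier modes with $k\neq0$. Take the $x$ axis along ${\bf q}$, so that $\Phi_q=(2/\mathcal A)^{1/2}\cos qx$, and define

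$$\mathcal D_kf=Df[-iP\Phi_k\psi],\qquad J_k=\mathcal D_kF. \tag{6}$$

Without the projection, gauge invariance gives $J_k=\int\Phi_k\,{\rm div}\,{\bf j}_s$. With it, eq. (6) defines the divergence of the supercurrent consistently with eq. (5). The flow $\mathcal D_k$ preserves volume, so $\langle J_kf\rangle=\langle\mathcal D_kf\rangle$.

First let $\Phi$ be prescribed. The generator $\mathcal L$ of eq. (5) at $\Phi=0$ leaves $e^{-F}$ stationary. Its Dirichlet form $\mathcal E(f)=-\langle f\mathcal Lf\rangle$ is

$$\mathcal E_0(f)=\langle\|\nabla f\|^2\rangle/2\tilde\gamma .$$

A potential $V_q\Phi_q$ adds $V_q\mathcal D_q$ to the generator. Linear response then gives the Kubo formula

$$\sigma^L(q,\omega)=q^{-2}W(0^+-i\omega),\qquad W(z)=\langle J_q(z-\mathcal L)^{-1}J_q\rangle. \tag{7}$$

Next let a current $I\Phi_q$ be injected, and let charge neutrality determine $\Phi$:

$$\sigma_Nk^2V_k=I\delta_{kq}-J_k+\xi_k .$$

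Here $\xi_k$ is Nyquist noise of strength $2\sigma_Nk^2$, taken in the Stratonovich sense. The equilibrium generator acquires the term $\sum_k(\mathcal D_k^2-J_k\mathcal D_k)/\sigma_Nk^2$, and the injection adds $I\mathcal D_q/\sigma_Nq^2$. The Dirichlet form and the resistivity, which is $q^2/I$ times the mean of $V_q$, are

$$\mathcal E(f)=\mathcal E_0(f)+\sum_k\frac{\langle(\mathcal D_kf)^2\rangle}{\sigma_Nk^2},\qquad \rho^L(q)=\frac1{\sigma_N}\Big(1-\frac{W(0^+)}{\sigma_Nq^2}\Big). \tag{8}$$

In eq. (8), $W$ is computed with the enlarged generator, so that all backflow of normal current is included.

In both settings we have, for ${\rm Re}\,z>0$,

$$|W(z)|\le W_*\equiv\sup_f\frac{\langle\mathcal D_qf\rangle^2}{\mathcal E(f)}. \tag{9}$$

Indeed, $f=(z-\mathcal L)^{-1}J_q$ satisfies $\mathcal E(f)\le{\rm Re}\langle f^*J_q\rangle\le|W|$, while $|W|^2\le W_*\mathcal E(f)$. The same identity gives $W(z)\ge0$ for $z>0$. By symmetry and density, it suffices to take in eq. (9) real, smooth, compactly supported $f$ that are invariant under a uniform change of phase.

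Equation (1) is contained in this model. If the noise is dropped and $\partial_t\psi=0$, eq. (5) gives $J_q=2\gamma V_q\|P\Phi_q\psi\|^2$, which is eq. (1) at small $q$. It thus expresses the absence of phase slips. We now construct phase slips in the thermal ensemble.

## §3. Defect Pairs in the Gibbs Ensemble

**Operators on the guiding center.** The guiding center ${\bf R}$ commutes with $\Pi$, and its two components are canonically conjugate. To a periodic symbol $a({\bf r})=\sum_ka_ke^{i{\bf k}\cdot{\bf r}}$ we assign the operator ${\rm Op}(a)=\sum_ka_ke^{i{\bf k}\cdot{\bf R}}$, which commutes with $K$. For a slowly varying phase $\theta$, ${\rm Op}(e^{i\theta})$ changes the phase by $\theta$ and displaces the vortices by $\pm\hat z\times\partial\theta$. This is the nonlinear version$^{11)}$ of the relation between phase and shear displacement used in ref. 4.

A *weight* is a positive function with $n({\bf r})\le Cn({\bf r}')(1+|{\bf r}-{\bf r}'|)^{C}$. We write $a\in S(n)$ if $a$ and each of its derivatives are bounded by constants times $n$. Put $\Delta_p({\bf r})=(1+|{\bf r}|)^{-p}$. An operator *has size $n$* if its kernel is bounded by $C_p\,n({\bf r})\Delta_p({\bf r}-{\bf r}')$ for every $p$.

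We use three standard facts of the Weyl calculus.$^{12)}$ They hold for matrix symbols and for two particles. Their constants depend only on those in the hypotheses, and hence not on $L$.

(W1) ${\rm Op}(a){\rm Op}(b)={\rm Op}(a\#b)$, where $\#$ is the Moyal product. Let $\#_s$ be this product with Planck constant $s\in[0,1]$. Then $S(n)\#_sS(n')\subset S(nn')$ uniformly in $s$, and

$$a\#b=ab\pm\frac i2\int_0^1ds\;\epsilon_{\mu\nu}\,\partial_\mu a\,\#_s\,\partial_\nu b . \tag{10}$$

The sign depends on the field direction and plays no role.

(W2) If $a\in S(n)$, then ${\rm Op}(a)$ has size $n$. If $\partial a\in S(n)$, its difference from multiplication by $a({\bf r})$ has size $n$. To see this, note that the kernel is the integral of $a$ against a Gaussian times a polynomial, centered at $({\bf r}+{\bf r}')/2$ and modulated with wavevector $\hat z\times({\bf r}-{\bf r}')$. One integrates by parts, after subtracting the constant $a({\bf r})$ for the second statement, and sums over periodic images.

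(W3) If $a$ and its pointwise inverse are bounded, $|\partial^ja|\le C_j\ell^{-j}$, and $\ell$ is large, then $a$ has a Moyal inverse $a^{\#-1}\in S(1)$, uniformly in $\ell$.

For the inverse we shall use the identities

$$\partial a^{\#-1}=-a^{\#-1}\#\partial a\#a^{\#-1},\qquad a^{\#-1}-a^{-1}=a^{\#-1}\#(1-a\#a^{-1}). \tag{11}$$

Consider real functionals of the form

$$G(\psi)=(\psi,{\rm Op}(g_1)\psi)+(\psi\otimes\psi,{\rm Op}(g_2)\,\psi\otimes\psi),$$

whose symbols are matrices in the level indices. We say that $G$ *has size $n$* if $g_1\in\|K\|S(n)$ and $g_2\in S(n({\bf r}_1)\Delta_p({\bf r}_1-{\bf r}_2))$ for every $p$. Its *gradient* has the symbols $\partial g_1$ and $\partial^+g_2$, where $\partial^\pm=\partial_{{\bf r}_1}\pm\partial_{{\bf r}_2}$. By (W2) and the inequality of arithmetic and geometric means, size $n$ implies

$$|G(\psi)|\le C\int_{\bf r}n\,(\Lambda+|\psi|^4). \tag{12}$$

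The free energy has size 1 and zero gradient. Indeed, $\int|\psi|^4=\mathcal A^{-1}\sum_k|(\psi,e^{i{\bf k}\cdot{\bf r}}\psi)|^2$, where the sum includes $k=0$. The operator $Pe^{i{\bf k}\cdot{\bf r}}P$ is $e^{i{\bf k}\cdot{\bf R}}$ times a matrix whose entries are Gaussians times polynomials in ${\bf k}$. Hence $g_2$ is a periodized, rapidly decreasing function of ${\bf r}_1-{\bf r}_2$. This is where the absence of pinning enters.

Write $(G\circ U)(\psi)=G(U\psi)$. Let $G$ have size $n_0$, and let $U,U'$ have symbols $u,u'\in S(1)$. By (W1), $G\circ U$ has size $n_0$. If $u-u'\in S(n)$, then $G\circ U-G\circ U'$ has size $n_0n$. The next statement says that a deformation costs energy only through its strain.

**(A)** *Let $U={\rm Op}(u)$ with a scalar $u\in S(1)$. Suppose that $\partial u\in S(n)$ with $n\le m$, and that $\partial^2u$ and $|u|^2-1$ lie in $S(m^2)$. If $G$ has size $n_0$ and gradient of size $n_1$, then $G\circ U-G$ has size $n_0m^2+n_1n$. If also $\partial^3u,\ \partial|u|^2\in S(m^3)$, then $F\circ U-F$ has size $m^2$ and gradient of size $m^3$.*

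To prove this, put $b=u({\bf r}_1)u({\bf r}_2)$. The quartic symbol of $G\circ U-G$ is

$$(b^*\#b-1)\#g_2+b^*\#(g_2\#b-b\#g_2). \tag{13}$$

Equation (10) gives $u^*\#u-1\in S(m^2)$, so the first term has size $n_0m^2$.

In the commutator the pointwise products cancel, because $b$ is scalar. Equation (10) leaves products of $\partial^+g_2$ with $\partial^+b$, which have size $n_1n$, and products of $\partial^-g_2$ with $\partial^-b$. The function $\partial^-b$ vanishes at ${\bf r}_1={\bf r}_2$, and each of its derivatives contains at least two derivatives of $u$. It therefore lies in $S(m({\bf r}_1)^2(1+|{\bf r}_1-{\bf r}_2|)^C)$, and these products have size $n_0m^2$. The quadratic symbol is treated in the same way, without the $\partial^-$ terms.

For $G=F$ we have $n_0=1$ and zero gradient, which gives size $m^2$. When $\partial^+$ is applied to expression (13), it falls only on $b$ or $b^*$. Now $\partial(u^*\#u)\in S(m^3)$ and $\partial^+b^*\in S(m)$. Also, $\partial^-\partial^+b$ vanishes at ${\bf r}_1={\bf r}_2$, and its derivatives contain at least three derivatives of $u$. Every term thus has size $m^3$, which proves (A).

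**Moments.** From now on we add an independent copy $\psi'$ of the system. We write $\Psi=(\psi,\psi')$, $F(\Psi)=F(\psi)+F(\psi')$ and $Q(\Psi)=(|\psi|^4+|\psi'|^4)/2$. The definitions of size extend to $\Psi$ without change.

**(B)** *Let $\mathcal F=\int_{\bf r}Q_{\bf r}(\Psi({\bf r}))+\mathcal F_4+\mathcal F_2$. Suppose that $Q_{\bf r}$ is a quartic form with coefficients bounded by $C$ and $Q_{\bf r}\ge|\Psi|^4/C$. Suppose that the quadratic form $\mathcal F_2$ has a kernel bounded by $C\|K\|\Delta_{12}$, and that the quartic form $\mathcal F_4$ has a kernel bounded by $\epsilon\prod_{i=2}^4\Delta_{12}({\bf r}_1-{\bf r}_i)$. There is a constant $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, the ensemble $e^{-\mathcal F}$ satisfies $\langle|\Psi({\bf r})|^4\rangle_{\mathcal F}\le C\Lambda$ at every point.*

For small $\epsilon$ the ensemble is normalizable. Put $h({\bf r})=(1+|{\bf r}-{\bf r}_0|/\ell_0)^{-3}$ with $\ell_0\geq1$. Integration by parts along $\delta\Psi=Ph\Psi$ gives

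$$\langle D\mathcal F[Ph\Psi]\rangle_{\mathcal F}=2\,{\rm Tr}(PhP)\le C\int h .$$

The operator $PhP-hP$ has size $h/\ell_0$. Since $Q_{\bf r}$ is homogeneous of degree four,

$$D\mathcal F[Ph\Psi]\ge4\int hQ_{\bf r}-C(\ell_0^{-1}+\epsilon)\int h|\Psi|^4-C\|K\|\int h|\Psi|^2,$$

with $C$ independent of $\ell_0$. Taking $\ell_0$ large and $\epsilon_0$ small gives $\int h\langle|\Psi|^4\rangle_{\mathcal F}\le C\Lambda$. Finally, $\Psi=P\Psi$ and Hölder's inequality give $|\Psi({\bf r}_0)|^4\le C\int h|\Psi|^4$. This proves (B).

**The defect pair.** Let $\ell$ be large and $20\ell\le R\le L/3$. Place two cores at $(\pm R/2,0)$. In the rest of the paper, $t$ is the distance to the nearer core and $m=1/(\ell+t)$. With the principal branch of the argument, put

$$\theta({\bf r})=\zeta(|{\bf r}|/R)\,{\rm Arg}\,\frac{x+iy-R/2}{x+iy+R/2}, \tag{14}$$

where $\zeta$ is smooth, equals 1 below $3/4$, and vanishes above 1.

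The factor $e^{i\theta}$ has no smooth, invertible continuation through the cores. The matrix ${\rm diag}(e^{i\theta},e^{-i\theta})$ does have one, and this is the reason for the second copy. We take

$$u=\mu\begin{pmatrix}e^{i\theta}\cos\alpha&\sin\alpha\\-\sin\alpha&e^{-i\theta}\cos\alpha\end{pmatrix}. \tag{15}$$

Here $\alpha$ and $\mu$ are fixed smooth monotonic functions of $t/\ell$. We choose $\alpha=\pi/2$ for $t\le\ell$ and $\alpha=0$ for $t\ge2\ell$, and $\mu=2$ for $t\le2\ell$ and $\mu=1$ for $t\ge3\ell$.

Then $u=1$ for $|{\bf r}|\ge R$, and $|\partial^ju|\le C_jm^j$ with $C_j$ independent of $\ell$ and $R$. Moreover,

$$Q(u\Psi)\ge Q(\Psi) \tag{16}$$

everywhere. This holds because a unitary mixing reduces $Q$ by at most a factor 2, and $\mu^4=16$ wherever mixing occurs.

Let $U_X={\rm Op}(u({\bf r}-{\bf X}))$, which is invertible by (W3). Define

$$w_X=|\det U_X|^2\,e^{F-F\circ U_X}. \tag{17}$$

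A change of variables gives $\langle w_Xf\rangle=\langle f(U_X^{-1}\Psi)\rangle$, and in particular $\langle w_X\rangle=1$. Thus $w_X$ is the probability density, relative to equilibrium, of an ensemble into which a vacancy and an interstitial have been inserted.

**(C)** *For a sufficiently large $\ell$, depending only on $M$, the following holds. Let $d$ be the smaller of $R$ and the least distance between a core of the pair at ${\bf X}_1$ and a core of the pair at ${\bf X}_2$. Then*

$$|\langle w_{X_1}w_{X_2}\rangle-1|\le e^{C\Lambda}\kappa(d),\qquad\kappa(d)=\frac{\ln(2+d)}{(1+d)^2}. \tag{18}$$

*There is also a constant $\epsilon_1>0$ such that, for all ${\bf X}$ and ${\bf r}$,*

$$\big\langle(1+w_X^2)\,e^{\epsilon_1|\Psi({\bf r})|^4}\big\rangle\le e^{C\Lambda}. \tag{19}$$

We label quantities of the two pairs by 1 and 2, and compare $w_1w_2$ with an ensemble containing both pairs. The plain product $U_1U_2$ is not accurate enough for this, because the second pair displaces the cores of the first by about $1/d$. We therefore factor out this displacement.

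If $d\ge10\ell$, then $u_2={\rm diag}(e^{i\theta_2},e^{-i\theta_2})$ on the two disjoint discs $t_1<d/2$. On each disc choose a smooth bounded branch of $\theta_2$, and multiply it by a cutoff on the scale $d$ which equals 1 for $t_1\le d/4$. This defines a diagonal unitary symbol $v$, equal to $u_2$ for $t_1\le d/4$ and to 1 outside the discs. If $d<10\ell$, put $v=1$. In either case $|\partial^jv|\le C_jm_E^j$, where $m_E=1/(\ell+t_1+d)$. Define

$$E={\rm Op}(v),\qquad\hat U=E^{-1}U_2,\qquad\tilde U=EU_1\hat U,$$

$$\mathcal R=F\circ U_1+F\circ U_2-F-F\circ\tilde U .$$

Let $Z_s$ be the partition function of $\mathcal F_s=F\circ\tilde U+s\mathcal R$. Since $\det\tilde U=\det U_1\det U_2$, we have $\langle w_1w_2\rangle=Z_1/Z_0$, that is,

$$\ln\langle w_1w_2\rangle=-\int_0^1ds\,\langle\mathcal R\rangle_{\mathcal F_s}. \tag{20}$$

We first check that (B) applies to $\mathcal F_s$. The symbol $\tilde u$ of $\tilde U$ equals $vu_1v^\dagger u_2+O(\ell^{-2})$. The gradients of $u_1$, $u_2$ and $\tilde u$ lie in $\ell^{-1}S(1)$, uniformly in $\ell$. By (W2), $\mathcal F_s$ has the form required in (B), with $\epsilon=C/\ell$ and

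$$Q_{\bf r}=(1-s)\,Q(\tilde u\Psi)+s\,[Q(u_1\Psi)+Q(u_2\Psi)-Q(\Psi)].$$

By eq. (16), this is at least $|\Psi|^4/C$. We now fix $\ell$ so large that $\epsilon\le\epsilon_0/2$ and (W3) applies. Later constants may depend on $\ell$. In particular, the parts of $u$ and $|u|^2-1$ that are supported in $t\le3\ell$ lie in $S(m^p)$ for every $p$.

It remains to find the size of $\mathcal R$. With $G_1=F\circ U_1-F$ and $G_E=F\circ E-F$, substitution gives

$$-\mathcal R=(G_E\circ U_1-G_E)\circ\hat U+(G_1\circ\hat U-G_1). \tag{21}$$

The operator $E$ is diagonal. By (A), $G_E$ is a sum of functionals of $\psi$ and of $\psi'$ separately, with size $m_E^2$ and gradient of size $m_E^3$. Dropping the off-diagonal part of $u_1$ changes $G_E\circ U_1$ by a term of size $m_E^2m_1^2$. Applying (A) to the diagonal entries and using $m_E\le m_1$, we find that the first term of eq. (21) has size $m_1^2m_E^2$.

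For the second term put $m'=m_2+m_E$ and $\nu=m_E/m_1$. Equations (10) and (11) show that the symbol $\hat u$ of $\hat U$ satisfies

$$\hat u-v^\dagger u_2\in S(m'^2),\qquad\partial^2\hat u\in S(m'^2).$$

Hence its off-diagonal entries, and $|\hat u_{aa}|^2-1$ for its diagonal entries, lie in $S(m'^2)$. Further, $\hat u-1=v^{\#-1}\#(u_2-v)$, and $\nu\ge1/11$ on the support of $u_2-v$. Therefore

$$\hat u-1\in S(\nu^2),\qquad\partial\hat u\in S(\nu m').$$

Split $G_1=G^d+G^c$, where $G^d$ is computed with the diagonal part of $u_1$.

The core part $G^c$ has size $m_1^4$. Hence $G^c\circ\hat U-G^c$ has size $m_1^4\nu^2=m_1^2m_E^2$.

By (A), $G^d$ is a sum over the two copies, with size $m_1^2$ and gradient of size $m_1^3$. Dropping the off-diagonal part of $\hat u$ costs a term of size $m_1^2m'^2$. A second use of (A) then shows that $G^d\circ\hat U-G^d$ has size $m_1^2m'^2+m_1^3\nu m'\le2m_1^2m'^2$.

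Altogether, $\mathcal R$ has size $m_1^2m'^2$. Since $t_1+t_2\ge d$,

$$\int_{\bf r}m_1^2m'^2\le C\int\frac{d^2r}{(1+|{\bf r}|)^2(1+|{\bf r}|+d)^2}\le C\kappa(d).$$

Equations (12) and (20), together with (B), give $|\ln\langle w_1w_2\rangle|\le C\Lambda\kappa(d)$. This implies eq. (18).

For eq. (19), take ${\bf X}_1={\bf X}_2={\bf X}$, so that $w_X^2e^{-F}\propto e^{-\mathcal F_1}$. The term $\epsilon'|\Psi({\bf r})|^4$ is a quartic form with a rapidly decreasing kernel. Hence (B) still applies to $F-\epsilon'|\Psi({\bf r})|^4$ and to $\mathcal F_1-\epsilon'|\Psi({\bf r})|^4$ for $0\le\epsilon'\le\epsilon_1$, if $\epsilon_1$ is small. Integrating the logarithmic derivatives of their partition functions over $\epsilon'$, and using eq. (18) at $d=0$, completes the proof of (C).

**Fluctuations of the defect weight.** For a nonrandom function $a({\bf X})$ and any point ${\bf r}'$, put

$$y_a=\int_Xa({\bf X})(w_X-1),\qquad N(a)^2=\big\langle|y_a|^2(1+|\Psi({\bf r}')|^2)\big\rangle .$$

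The quantity $N$ obeys the triangle inequality, and eq. (19) gives $N(a)\le e^{C\Lambda}\|a\|_1$. If $a$ is supported on a set of area at most $A$, with $3\le A\le CR^2$, then also

$$N(a)^2\le e^{C\Lambda}(\ln A)^{5/2}\|a\|_2^2. \tag{22}$$

To see this, note that

$$\kappa(d)\le\kappa(R)+\sum_{j=0,\pm1}\kappa(|{\bf X}_1-{\bf X}_2+jR\hat x|).$$

The integral of the right side over a set of area $A$ is at most $C\ln^2A$. Equation (18) and the Schwarz inequality therefore give $\langle|y_a|^2\rangle\le e^{C\Lambda}(\ln A)^2\|a\|_2^2$. This proves eq. (22) for the contribution from $|\Psi({\bf r}')|^4\le(2/\epsilon_1)\ln A$. On the complementary event, $1+|\Psi|^2\le CA^{-1}e^{\epsilon_1|\Psi|^4}$. There we use eq. (19) and $\|a\|_1^2\le A\|a\|_2^2$.

We need one consequence. Let $n_*=m^2(1+|{\bf r}|/R)^{-1}+m^3$. Then

$$|a({\bf X})|\le n_*({\bf r}-{\bf X})\quad\Longrightarrow\quad N(a)\le e^{C\Lambda}. \tag{23}$$

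The region $|{\bf r}-{\bf X}|>R$ contributes a bounded amount to $\|a\|_1$. Divide the rest into the shells $2^j\le1/m<2^{j+1}$. On each shell $A\le C4^j$ and $\|a\|_2^2\le C4^{-j}$. Equation (22) then leads to the convergent sum $\sum_jj^{5/4}2^{-j}$.

## §4. Nonlocal Conductivities

Let $q\le1/(20\ell)$ and choose $R=1/q$. We move the pairs along $y$ with velocity $\cos qX_x$, which is the shear flow driven by a current along ${\bf q}$. For a function $f$ of $\psi$ alone, differentiation of $\langle f(U_X^{-1}\Psi)\rangle$ gives

$$\partial_{X_y}\langle w_Xf\rangle=\big\langle w_X\,Df[{\rm Op}(\Omega({\bf r}-{\bf X}))\Psi]\big\rangle,\qquad\Omega=u^{\#-1}\#\partial_yu .$$

The left side integrates to zero against $\cos qX_x$. We thus obtain the exact identity

$$\int_X\cos qX_x\,\big\langle w_X\,Df[{\rm Op}(\Omega({\bf r}-{\bf X}))\Psi]\big\rangle=0. \tag{24}$$

Let $\varphi$ be the regular part of $\partial_y\theta$, cut off smoothly inside $t\le2\ell$, and let $\tau_3={\rm diag}(1,-1)$. Equations (10) and (11) give

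$$\Omega-i\tau_3\varphi\in S(m^3).$$

The function $\varphi$ vanishes for $|{\bf r}|\ge R$. It satisfies $\|\varphi\|_2^2\le C\ln R$ and $\partial\varphi\in S(n_*)$.

We insert $w_X=1+(w_X-1)$ in eq. (24) and treat the two terms in turn.

The first term involves only the Fourier components of $\Omega$ at $\pm{\bf q}$. The phase (14) jumps by $2\pi$ across the segment joining the cores. Hence $\int dy\,\partial_y\theta$ equals $-2\pi$ for $|x|<R/2$ and zero otherwise. Since $m^3$ is integrable,

$$\int_{\bf r}e^{\mp iqx}\,\Omega=-ic_0R\,\tau_3+O(1),\qquad c_0=4\pi\sin\tfrac12 .$$

By (W2), ${\rm Op}(\cos qx)-P\cos(qx)P$ has norm $O(q)$. The first term therefore contains the operator $-ic_0R\,\tau_3P\cos(qx)P$, up to an operator of bounded norm. The factor $R=1/q$ expresses the Josephson relation: the mean motion of the defects rotates the phase just as the applied potential does.

In the second term we separate the random potential

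$$\lambda({\bf r})=\int_X\cos qX_x\,(w_X-1)\,\varphi({\bf r}-{\bf X}).$$

It has zero mean. Equations (23) and (22) give, respectively,

$$\langle\|\partial\lambda\|^2\rangle\le e^{C\Lambda}\mathcal A,\qquad\langle\|\lambda\psi\|^2\rangle\le e^{C\Lambda}\mathcal A\ln^{7/2}R . \tag{25}$$

The remaining operator, ${\rm Op}(\Omega)-i\tau_3P\varphi P$, has size $n_*$ by (W2). Its contribution to the vector field in eq. (24) has the form $\int_{{\bf r}'}y_a\Psi({\bf r}')$, where $|a({\bf X})|\le Cn_*({\bf r}-{\bf X})\Delta_3({\bf r}-{\bf r}')$. By eq. (23) and Minkowski's inequality, its mean square is at most $e^{C\Lambda}$ at each point ${\bf r}$.

We collect the terms, using (B) to bound $\langle\|\Psi\|^2\rangle$. Equation (24) becomes

$$c_0R\,(\mathcal A/2)^{1/2}\langle\mathcal D_qf\rangle=-\langle Df[iP\lambda\psi]\rangle-\langle Df[Y]\rangle,\qquad\langle\|Y\|^2\rangle\le e^{C\Lambda}\mathcal A, \tag{26}$$

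where $Y$ does not depend on $f$.

The second bound in eq. (25) and the Schwarz inequality give

$$\langle\mathcal D_qf\rangle^2\le e^{C\Lambda}q^2\ln^{7/2}(2+1/q)\,\langle\|\nabla f\|^2\rangle. \tag{27}$$

Alternatively, expand $\lambda$ in the modes $\Phi_k$. Its uniform part drops out because $f$ is phase invariant, and its coefficients $\lambda_k$ have zero mean. Hence

$$-\langle Df[iP\lambda\psi]\rangle=\sum_k\big\langle\lambda_k\,(\mathcal D_kf-\langle\mathcal D_kf\rangle)\big\rangle .$$

The first bound in eq. (25) now gives

$$\langle\mathcal D_qf\rangle^2\le e^{C\Lambda}q^2\Big[\langle\|\nabla f\|^2\rangle+\sum_k\frac{{\rm Var}(\mathcal D_kf)}{k^2}\Big]. \tag{28}$$

For $q>1/(20\ell)$, both eq. (27) and eq. (28) follow directly from (B) and the bound $\langle\mathcal D_qf\rangle^2\le(2/\mathcal A)\langle\|\psi\|^2\rangle\langle\|\nabla f\|^2\rangle$.

Equations (7), (9) and (27) prove eq. (3) at every frequency.

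To obtain eq. (2), write each $\langle(\mathcal D_kf)^2\rangle$ in eq. (8) as a variance plus a squared mean. Keep all the variances and the squared mean at $k=q$. Equation (28) then gives

$$\mathcal E(f)\ge\frac{\langle\mathcal D_qf\rangle^2}{q^2}\Big(\frac1{\bar\sigma}+\frac1{\sigma_N}\Big),\qquad\bar\sigma=e^{C\Lambda}(\tilde\gamma+\sigma_N).$$

By eq. (9), $0\le W(0^+)\le q^2\sigma_N\bar\sigma/(\sigma_N+\bar\sigma)$. Substitution in eq. (8) yields

$$\frac1{\sigma_N+\bar\sigma}\le\rho^L(q)\le\frac1{\sigma_N},$$

which is eq. (2).

## §5. Discussions and Conclusion

Equation (2) determines the order of the resistivity at long wavelengths. It is $q^0$, whereas the harmonic theories give $q^2$. A static electric field is longitudinal, so this is the component measured with current contacts. No property of the equilibrium phase was used, and the result covers the solid, any hexatic phase, and the liquid. It confirms the expectation of ref. 3 that the solid has a nonzero resistivity at small $q$, without assuming that the defects are dilute or even well defined.

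For the hydrodynamics of ref. 4, it follows that the limits $T\to0$ and $q\to0$ cannot be interchanged. The value (1) violates eq. (3) once $1/q$ exceeds a length of the form $e^{C\Lambda}r_B$. It can therefore describe only an intermediate range of wavelengths, although this range may be very wide deep in the solid. In particular, a true $q^{-2}$ divergence cannot distinguish the hexatic phase from the liquid. If the liquid formula of ref. 4 is used to define a viscosity $\eta(q)$, eq. (3) requires $\eta(q)\lesssim q^{-2}\ln^{7/2}(1/q)$ even in the solid. There is no conflict with ref. 5, where the grid pins the lattice.

The proof also covers a finite stack of Josephson-coupled layers under a common potential. One applies the same $U_X$ to every layer, and the layer index is treated like the level index. The constant $C$ then depends on the number of layers. Nothing is implied for an infinitely thick sample, where the defects are lines.

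Some limitations remain. The constants depend on the cutoff $M$, and $e^{C\Lambda}$ is a bound rather than an estimate of the activation factor. We have not removed the logarithms in eq. (3). One of them comes from the $1/r$ phase velocity of a moving defect, which the self-consistent potential compensates in eq. (2). Finally, the transverse and Hall components are not determined by the present argument.

In conclusion, an unpinned vortex state in a film has a nonzero ohmic resistivity at all long wavelengths and all nonzero temperatures. The Meissner-like response of harmonic hydrodynamics does not survive thermal fluctuations.

## References

1) M. C. Marchetti and D. R. Nelson: Phys. Rev. B **42** (1990) 9938.

2) D. A. Huse and S. N. Majumdar: Phys. Rev. Lett. **71** (1993) 2473.

3) C.-Y. Mou, R. Wortis, A. T. Dorsey and D. A. Huse: Phys. Rev. B **51** (1995) 6575. The expectation about vacancies and interstitials is stated at the end of Sec. II.

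4) R. Ikeda: *Hydrodynamics and Nonlocal Conductivities in Vortex States of Type II Superconductors*, arXiv:cond-mat/9507106.

5) R. Wortis and D. A. Huse: Phys. Rev. B **54** (1996) 12413.

6) E. Frey, D. R. Nelson and D. S. Fisher: Phys. Rev. B **49** (1994) 9723; M. C. Marchetti and L. Radzihovsky: arXiv:cond-mat/9811193.

7) T. Blum and M. A. Moore: arXiv:cond-mat/9512121.

8) For recent calculations directed at noise magnetometry, see J. Cheng, J. Kim, O. K. Diessel, C. Zu and S. Chatterjee: arXiv:2602.20265; D. Orgad: arXiv:2605.18970.

9) H. Spohn: *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991), Part II; A. Shapira: arXiv:2606.04636. These works treat diffusion coefficients of particle systems.

10) C.-E. Pfister: Commun. Math. Phys. **79** (1981) 181; J. Fröhlich and C.-E. Pfister: Commun. Math. Phys. **81** (1981) 277.

11) For the noncommutative description of the shear mode, see Y.-H. Du, S. Moroz, D. X. Nguyen and D. T. Son: arXiv:2212.08671. For interstitials as windings of its phase field, see *Quantum vortex lattice: Lifshitz duality, topological defects and multipole symmetries*, arXiv:2310.13794.

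12) M. Zworski: *Semiclassical Analysis* (AMS, Providence, 2012), Chs. 4 and 8; M. Dimassi and J. Sjöstrand: *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), Chs. 7 and 8. Fact (W1) is the composition theorem for order functions, and eq. (10) follows by differentiating $\#_s$ in $s$. Fact (W3) follows from $L^2$ boundedness and Beals' theorem, with semiclassical parameter $\ell^{-2}$. The inverse of a periodic symbol is periodic by uniqueness, so these results on the plane apply to the torus.
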